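\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{propintro}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\dep}[1]{\langle #1\rangle}

\title{Parabolic implosion in dimension 2 through affine charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Astorg,
L\'opez-Hernanz and Raissy on the convergence of high iterates to Lavaurs maps,
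for perturbations of a map of $\C^2$ tangent to the identity. We read the $j$-th
point of an orbit in an explicit affine chart depending on $j$. In these charts
the dynamics is the identity up to a summable error, and this one estimate yields
both the Fatou coordinates and the convergence. The argument requires only
$\re\alpha>1$ for the director $\alpha$, instead of $\re\alpha>2$, and it also
applies to the families studied by Bianchi.
\end{abstract}

\maketitle

\section{Introduction}

When a parabolic fixed point splits under perturbation, orbits that used to
converge to it may slip between the new fixed points and escape after a long
delay. Parabolic implosion describes the limits of these long transits. The theory
goes back to Lavaurs \cite{La} and Douady \cite{Do}. It explains why Julia sets
vary discontinuously, and it underlies Shishikura's computation of the dimension of
the boundary of the Mandelbrot set \cite{Sh}.

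In two variables, Bedford, Smillie and Ueda \cite{BSU} treated semi-parabolic
points, and a non-autonomous variant produced the wandering domains of
\cite{ABDPR}. For maps tangent to the identity, Bianchi \cite{Bi} obtained
subsequential limits near an invariant line. Astorg, L\'opez-Hernanz and Raissy
\cite{ALR} then proved convergence on the whole basin, identified the limit, and
applied this to Julia sets in $\mathbb P^2$. Our aim is to give a simpler proof of
their convergence theorem.

\medskip

The model statement concerns a polynomial $f(z)=z+z^2+O(z^3)$, with suitably
normalized incoming and outgoing Fatou coordinates $\varphi^\iota$ and $\varphi^o$.

\begin{theorem*}[Lavaurs \cite{La}]
If $n-\pi/\eps_n\to\sigma$, the $n$-th iterate of $f+\eps_n^2$ converges to
$(\varphi^o)^{-1}(\varphi^\iota+\sigma)$, locally uniformly on the parabolic basin.
\end{theorem*}

Now let $f=\id+P_2+P_3+\cdots$ be holomorphic on an open neighborhood $U$ of the
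origin in $\C^2$, with $P_j$ homogeneous of degree $j$. A vector $v\neq0$ is a
\emph{non-degenerate characteristic direction} if $P_2(v)\in\C^*v$. Its
\emph{director} is $\alpha=\eta-1$, where $\eta$ is the multiplier at $[v]$ of the
map induced by $P_2$ on $\mathbb P^1$. The \emph{basin} $\bcal$ is the set of points
whose orbit stays in $U$ and tends to $0$ tangentially to $v$. We assume:

\begin{enumerate}
\item[$(H_1)$] $v$ is a non-degenerate characteristic direction with $\re\alpha>1$,
and it is tangent to a non-singular formal curve $\gamma(t)$ which is invariant:
$f\circ\gamma=\gamma\circ h$ for some $h\in t\C[[t]]$.
\end{enumerate}

Put $\rho=\re\eta$ and $m=\lfloor\rho\rfloor$. After a linear map and a polynomial
shear, we have $v=P_2(v)=(1,0)$ and $\gamma(t)=(t,O(t^{m+2}))$. We call such
coordinates \emph{adapted}, and write $a$ for the coefficient of $x^3$ in the first
component of $f$. Using the principal logarithm, define
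\[
\phi^\iota(x,y)=\Big(-\frac1x+(1-a)\log(-x),\ \frac y{(-x)^\eta}\Big),\qquad
\phi^o(x,y)=\Big(-\frac1x+(1-a)\log x,\ \frac y{x^\eta}\Big)
\]
for $\re x<0$ and $\re x>0$ respectively. The \emph{Fatou coordinates} are
\begin{equation}\label{eq:fatou}
\Phi^\iota=\lim_{k\to\infty}\big(\phi^\iota\circ f^k-(k,0)\big),\qquad
\Phi^o=\lim_{k\to\infty}\big(\phi^o\circ f^{-k}+(k,0)\big).
\end{equation}
For the second formula, we fix a ball $V\subset U$ around $0$ on which $f$ is
injective. The domain of $\Phi^o$ is the set $\rcal$ of points having a backward
orbit in $V$ which tends to $0$ and along which the limit exists. We will prove that
$\Phi^\iota$ is holomorphic on $\bcal$ and that $\Phi^o$ is injective. The
coordinates used in \cite{ALR}, which go back to Hakim \cite{Ha}, conjugate $f$ to
the translation by $(1,0)$ and are normalized by $\Phi^{\iota}=\phi^{\iota}+o(1)$ and
$\Phi^{o}=\phi^{o}+o(1)$ in petals. They are therefore restrictions of
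\eqref{eq:fatou}. Finally, set
\[
A_{\sigma,q}(X,Y)=(X+\sigma,e^{\pi q}Y),\qquad
\mathcal L_{\sigma,q}=(\Phi^o)^{-1}\circ A_{\sigma,q}\circ\Phi^\iota .
\]

As in \cite{ALR}, the result comes in three forms.

\begin{theoremintro}[Non-technical version]\label{th:1}
Let $f$ satisfy $(H_1)$ and let $q\in\C$. There is a holomorphic family
$(f_\eps:U\to\C^2)_{\eps\in\D}$ with $f_0=f$ and the following property. For each
$\sigma\in\C$ there is a sequence $\eps_n\to0$ such that, for every compact
$K\subset\bcal$ and every large enough $N$, we have
$f_{\eps_n}^{n-N}\to\mathcal L_{\sigma-N,q}$ uniformly on $K$.
\end{theoremintro}

Here and below, the conclusion includes the fact that both sides are defined on $K$
for large $n$. The second form concerns a given holomorphic family
$(f_\eps)_{\eps\in\D}$ with $f_0=f$, subject to two more conditions.

\begin{enumerate}
\item[$(H_2)$] $f_\eps\circ\gamma\equiv\gamma\circ h_\eps$ modulo the ideal
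$(t,\eps)^{m+2}$, for some $h_\eps\in\mathcal O(\D)[[t]]$ with $h_0(0)=0$.
\item[$(H_3)$] For every small $\eps$, including $\eps=0$, the map $f_\eps$ has
exactly four fixed points $z_1(\eps),\dots,z_4(\eps)$ near $0$, counted with
multiplicity. They are holomorphic in $\eps$, and the vectors $z_j'(0)$ are non-zero
and distinct.
\end{enumerate}

\begin{propintro}\label{prop:intro}
Under $(H_1)$--$(H_3)$, exactly two fixed points, say $z_1$ and $z_2$, satisfy
$z_j'(0)\in\C v$. At each of them, the two eigenvalues have expansions
$1+c\eps+o(\eps)$. If the two values of $c$ differ, then exactly one eigenline tends
to $\C v$. They differ at one of the two points at least.
\end{propintro}

We denote by $\mu_T^j(\eps)$ the eigenvalue at $z_j(\eps)$ whose eigenline tends to
$\C v$, and by $\mu_N^j(\eps)$ the other one. If the two values of $c$ agree, we call
$z_j$ \emph{exceptional} and label the two branches of eigenvalues in either order.

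\begin{theoremintro}[Coordinate-free version]\label{th:2}
Assume $(H_1)$--$(H_3)$, fix $j\in\{1,2\}$, and let
\[
q=\lim_{\eps\to0}\ i\,\frac{\mu_N^1(\eps)+\mu_N^2(\eps)-2}{\mu_T^j(\eps)-1}.
\]
There is $\sigma_0\in\C$ such that, whenever $\eps_n\to0$ and
$2\pi i/(\mu_T^j(\eps_n)-1)=n-\sigma+o(1)$, we have
$f_{\eps_n}^{n-N}\to\mathcal L_{\sigma+\sigma_0-N,q}$ uniformly on any given compact
subset of $\bcal$, for every large enough $N$.

If $z_j$ is not exceptional, then $\sigma_0=-i\pi a$, independently of $j$. If $z_j$
is exceptional and $\re\alpha\geq2$, the same value is obtained for a suitable order
of the labels.
\end{theoremintro}

Both theorems follow from the next one. We write $O_k(\cdot)$ for a holomorphic
function of the listed variables vanishing to order at least $k$ at the origin.

\begin{theoremintro}[Coordinate version]\label{th:3}
Let $g_\eps(x,y)=(x_1,y_1)$ be holomorphic in $(\eps,x,y)$ near $\{0\}\times U$, with
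\begin{equation}\label{eq:form}
\begin{aligned}
x_1&=x+(x^2+\eps^2)(1+ax+p\eps)+O_4(x,\eps)+y\,O_\nu(x,y,\eps),\\
y_1&=y\big(1+\eta x+q\eps+O(y)+O_2(x,\eps)\big)+O_{m+2}(x,\eps).
\end{aligned}
\end{equation}
Here $\nu\in\{1,2\}$, $\rho=\re\eta>3-\nu$ and $m=\lfloor\rho\rfloor$. Then the basin
$\bcal$ of $g_0$ in the direction $(1,0)$ is open. If $n-\pi/\eps_n\to\sigma$ and
$K\subset\bcal$ is compact, then for every large enough $N$
\[
g_{\eps_n}^{n-N}\longrightarrow
(\Phi^o)^{-1}\circ A_{\sigma+\pi p-N,\,q}\circ\Phi^\iota
\quad\text{uniformly on }K,
\]
where $\Phi^\iota$ and $\Phi^o$ are the Fatou coordinates \eqref{eq:fatou} of $g_0$.
\end{theoremintro}

Let us compare these statements with the earlier ones. The families of
\cite[Theorem~3]{ALR} have the form \eqref{eq:form} with $\nu=1$ and $\rho>3$. Those
of \cite[Theorem~1.4]{Bi} have this form with $\nu=2$, $\eta>1$ and $p=q=0$. So
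Theorem~\ref{th:3} covers both classes. For $\nu=1$, it fails at $\rho=2$
(Remark~\ref{rem:sharp}).

Our statements also spell out three normalizations that are needed in those of
\cite{ALR}. First, the term $\pi p$ is absent there. The proof in \cite{ALR} reduces
to $p=0$ by a change of parameter, and this change shifts $\pi/\eps$ by a constant,
so the statement must be read with $p=0$. Second, $q$ is written there as
$\lim(\mu_N^1+\mu_N^2-2)/(\eps(\mu_T^1+\mu_T^2))$. This expression depends on the
parametrization. It equals ours when $\mu_T^j=1+2i\eps+o(\eps)$, which is the
parametrization in which it is derived. Third, at an exceptional point the constant
$\sigma_0$ may depend on the order of the labels.

\medskip

The proof in \cite{ALR} follows the scheme of \cite{ABDPR}, which is also used in the
recent papers \cite{AB,BT}. One builds Fatou coordinates on petals, then builds and
inverts approximate Fatou coordinates for $g_\eps$. One cuts the orbit at the times
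$n^{\kappa}$ and $n-n^\kappa$, with $1/2<\kappa<2/3$, estimates the three pieces
separately, and matches the coordinates at the cuts. In \cite{ALR} a further argument
is needed to reach the points near $y=0$.

We replace all of this by a sequence of \emph{affine} charts $T_{n,j}$, one for each
time $j$, centered near the model orbit $-\eps_n\cot(\pi j/n)$. A Taylor expansion
shows that $T_{n,j+1}^{-1}\circ g_{\eps_n}\circ T_{n,j}$ is the identity up to an
error $O(\min(j,n-j)^{-1-\delta})$. These errors are summable uniformly in $n$, so the
orbit can be cut at times $k$ and $n-k$ with $k$ \emph{fixed}, and the two ends are
handled by continuity in $\eps$. The same estimate at $\eps=0$ constructs the Fatou
coordinates. The map $A_{\sigma+\pi p,q}$ is read off from the formula for the last
charts.

Several ingredients are borrowed. The cotangent profile, the logarithmic correction
and the summation of one-step errors appear in \cite{BSU,Bi,ABDPR}, and the weight
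$(x^2+\eps^2)^{\eta/2}$ on $y$ appears in \cite{ALR}. Explicit M\"obius models of the
transit are used in \cite{Vi,BR}. Obtaining Abel functions as limits of affinely
rescaled iterates is a classical idea of L\'evy; see \cite{Sz}. Our contribution is
to use affine rescalings along the entire perturbed orbit.

\subsection*{Outline of the paper}
Section~\ref{sec:red} reduces everything to Theorem~\ref{th:3}, along the general
lines of \cite[Section~2]{ALR}. Section~\ref{sec:charts} contains the charts and the
main estimate. We deduce the properties of the Fatou coordinates in
Section~\ref{sec:fatou}, and Theorem~\ref{th:3} in Section~\ref{sec:end}. No result
from the dynamical papers cited above is used in the proofs.

\section{Deduction of Theorems \ref{th:1} and \ref{th:2} from Theorem \ref{th:3}}
\label{sec:red}

We work in adapted coordinates. Since $\gamma(t)=(t,O(t^{m+2}))$ is invariant, the
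second component of $f(x,0)$ is $O(x^{m+2})$. Hence $f$ has the form \eqref{eq:form}
with $\eps=0$, $\nu=1$ and $\rho>2$. Theorem~\ref{th:1} follows by taking
\[
f_\eps(x,y)=f(x,y)+\big(\eps^2(1+ax),\,q\eps y\big),\qquad \eps_n=\frac\pi{n-\sigma}.
\]

From now on, assume $(H_1)$--$(H_3)$. Note that $m\geq2$.

\begin{lem}\label{lem:normal}
Exactly two fixed points, say $z_1$ and $z_2$, satisfy $z_j'(0)\in\C v$. After a
change of parameter and a conjugacy by translations
$(x,y)\mapsto(x-x_0(\eps),y)$ with $x_0(0)=0$, the family is
\begin{equation}\label{eq:normal}
\big(x+(x^2+\eps^2)a_\eps(x)+y\,O_1(x,y,\eps),\ \
y(1+\eta x+q\eps+O(y)+O_2(x,\eps))+O_{m+2}(x,\eps)\big),
\end{equation}
with $a_\eps(x)=1+ax+p\eps+O_2(x,\eps)$ and $q\pm i\eta\neq0$. The two fixed points
become $(\pm i\eps,0)+O(\eps^{m+1})$.
\end{lem}

\begin{proof}
By $(H_2)$, the second component of $f_\eps(x,0)$ is $O_{m+2}(x,\eps)$.
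Differentiating $f_\eps(z_1(\eps))=z_1(\eps)$ at $\eps=0$ gives
$\partial_\eps f_\eps(0)|_{\eps=0}=0$. Therefore
\[
f_\eps(x,y)-(x,y)=(Q,\,y\ell)+O_3(x,y,\eps),
\]
where $Q=x^2+\cdots$ is a quadratic form and $\ell=\eta x+\cdots$ is a linear form in
$(x,y,\eps)$. The four points $(z_j'(0),1)$ are common zeros of $Q$ and $y\ell$.

Two plane curve germs of multiplicity $2$ have intersection number $4$ only if they
have no common tangent \cite[\S3.3]{Fu}. By $(H_3)$ at $\eps=0$, it follows that
neither $y$ nor $\ell$ divides $Q$. So, in the plane $\eps=1$, each of the lines $y=0$
and $\ell=0$ contains at most two of our four distinct points. Hence each line
contains exactly two, and no point lies on both. This proves the first assertion, and
shows that $Q(x,0,1)$ has two simple roots, at which $\ell(x,0,1)\neq0$.

By Weierstrass preparation, the first component of $f_\eps(x,0)-(x,0)$ is a unit
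times $(x-x_0(\eps))^2+\Delta(\eps)$. Since the roots above are simple, $\Delta$
vanishes to order exactly $2$. Taking $\sqrt\Delta$ as the parameter and
$x-x_0(\eps)$ as the coordinate gives \eqref{eq:normal}. The two fixed points are now
$(\pm i\eps,0)+O(\eps^2)$, and the non-vanishing of $\ell$ reads $q\pm i\eta\neq0$.
The second fixed point equation then gives $y=O(\eps^{m+1})$. The first gives
$x^2+\eps^2=O(\eps^{m+2})$, that is, $x=\pm i\eps+O(\eps^{m+1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intro} and Theorem \ref{th:2}]
Neither statement is affected by a change of parameter. Nor are they affected by the
translations, which tend to the identity: since $\bcal$ is open, we may apply
Theorem~\ref{th:3} on a compact neighborhood of the given compact set. So we assume
\eqref{eq:normal}, which is a case of \eqref{eq:form}. We choose the sign of the
parameter so that $z_j$ is the point near $(i\eps,0)$.

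By Lemma~\ref{lem:normal}, the differential at the fixed point near $(\pm i\eps,0)$ is
$\id+\eps J_\pm(\eps)$, where $J_\pm$ is holomorphic and
\[
J_\pm(\eps)=\begin{pmatrix}
\pm2i\big(1+(p\pm ia)\eps\big)+O(\eps^2)&O(1)\\[2pt]
O(\eps^m)&q\pm i\eta+O(\eps)
\end{pmatrix}.
\]
The matrix $J_\pm(0)$ is triangular. Its eigenvalues are $\pm2i$, with eigenvector
$v$, and $q\pm i\eta$. They cannot coincide for both signs, because $\eta\neq2$. When
they differ, the eigenlines are continuous at $\eps=0$. This proves
Proposition~\ref{prop:intro}. It also shows that the limit defining $q$ in
Theorem~\ref{th:2} is the coefficient $q$ of \eqref{eq:normal}.

Next, we claim that $\mu_T^j=1+2i\eps+\beta\eps^2+o(\eps^2)$ for some $\beta\in\C$.
The off-diagonal entries of $J_+$ have product $O(\eps^m)$. If $z_j$ is not
exceptional, the eigenvalues of $J_+$ thus differ from its diagonal entries by
$O(\eps^2)$, and $\beta=2i(p+ia)$. If $z_j$ is exceptional, the discriminant of $J_+$
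is $O(\eps^2)$, and the claim follows from the quadratic formula. If moreover
$m\geq3$, one eigenvalue of $J_+$ differs from the upper left entry by
$O(|\eps|^{3/2})$, so again $\beta=2i(p+ia)$ for a suitable order of the labels.

The claim gives $2\pi i/(\mu_T^j-1)=\pi/\eps+i\pi\beta/2+o(1)$. Hence
$n-\pi/\eps_n\to\sigma+i\pi\beta/2$, and Theorem~\ref{th:3} gives the conclusion with
$\sigma_0=\pi p+i\pi\beta/2$. When $\beta=2i(p+ia)$, this equals $-i\pi a$.
\end{proof}

\section{Affine charts and estimation of the error}\label{sec:charts}

In the rest of the paper, $(g_\eps)$ and $(\eps_n)$ are as in Theorem~\ref{th:3}. We
allow $n=\infty$, with $\eps_\infty=0$, and write $g_n=g_{\eps_n}$ and $g=g_\infty$
for the unperturbed map. Let $B_M$ be the closed ball of radius $M$ around $0$ in
$\C^2$. Fix $\delta$ with
\begin{equation}\label{eq:delta}
0<\delta<\min(\rho+\nu-3,\ m+1-\rho).
\end{equation}
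In particular, $\delta<1$ and $1+\delta<\rho$.

\subsection{The charts}
For large finite $n$ and $0<j<n$, set
\[
\theta=\frac\pi n,\qquad \lambda=\frac{\eps_n}{\sin\theta},\qquad
\xi_j=-\eps_n\cot j\theta,\qquad s_j=\frac{\sin\theta}{\sin j\theta}.
\]
For $n=\infty$ and $j\in\Z\setminus\{0\}$, set $\theta=0$, $\lambda=1$, $\xi_j=-1/j$
and $s_j=1/|j|$. In both cases $s_j$ is real and positive, and we put
$\tau=\lambda-1+p\eps_n$. We define invertible affine maps of $\C^2$ by
\begin{equation}\label{eq:chart}
T_{n,j}(X,Y)=\Big(\xi_j+s_j^2\big(X+j\tau+(a-1)\log s_j\big),\ \
s_j^\eta\,e^{jq\eps_n}\,Y\Big),
\end{equation}
and abbreviate $T_j=T_{\infty,j}$.

The hypothesis $n-\pi/\eps_n\to\sigma$ gives $n\eps_n\to\pi$ and
$n(\lambda-1)\to\sigma$, hence $n\tau\to\sigma+\pi p$. Moreover $\xi_{n-k}=-\xi_k$ and
$s_{n-k}=s_k$. So for fixed $k\geq1$, as $n\to\infty$,
\begin{equation}\label{eq:ends}
T_{n,k}\longrightarrow T_k,\qquad
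T_{n,n-k}\longrightarrow T_{-k}\circ A_{\sigma+\pi p,\,q}.
\end{equation}

Call $\dep j=\min(|j|,n-j)$ the \emph{depth} of the index $j$. For finite $n$ we have
$2/n\le s_j\le\pi/(2\dep j)$ and $\xi_j=-\lambda s_j\cos j\theta$. Thus, uniformly in
$n\le\infty$ and $j$,
\begin{equation}\label{eq:sizes}
s_j=O(1/\dep j),\qquad \xi_j,\ \eps_n,\ \theta,\ \lambda-1,\ \tau=O(s_j),\qquad
j\tau,\ j\eps_n=O(1).
\end{equation}
For $\dep j\geq2$, the addition formula for the sine (or a direct check, if
$n=\infty$) gives
\begin{equation}\label{eq:trig}
\xi_j^2+\eps_n^2=\lambda^2s_j^2,\qquad
\xi_{j+1}-\xi_j=\lambda s_js_{j+1},\qquad
\frac{s_j}{s_{j+1}}=\cos\theta-\frac{\xi_j}\lambda=1-\xi_j+O(s_j^2).
\end{equation}

\subsection{Estimation of the error}

\begin{lem}\label{lem:step}
Fix $M>0$. If $\dep j$ is large enough, then $g_n$ is defined on $T_{n,j}(B_M)$ and
\[
T_{n,j+1}^{-1}\circ g_n\circ T_{n,j}=\id+O\big(\dep j^{-1-\delta}\big)
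\quad\text{on }B_M,
\]
uniformly in $n\le\infty$ and $j$.
\end{lem}

\begin{proof}
Write $\eps,\xi,s,\xi',s'$ for $\eps_n,\xi_j,s_j,\xi_{j+1},s_{j+1}$. The letter $E$
stands for any quantity that is $O(s^{1+\delta})$. For $(X,Y)\in B_M$, the point
$(x,y)=T_{n,j}(X,Y)$ is
\[
x=\xi+s^2u,\qquad y=s^\eta w,\qquad\text{where}\quad
u=X+j\tau+(a-1)\log s,\quad w=e^{jq\eps}Y.
\]
By \eqref{eq:sizes}, $u=O(|\log s|)$ and $w=O(1)$. In particular $s^2u=E$ and
$s^2u^2=E$, while $x=O(s)$ and $y=O(s^\rho)$. So \eqref{eq:form} applies when $\dep j$
is large. Let $(x_1,y_1)=g_n(x,y)$.

In the first line of \eqref{eq:form}, the remainders are $O(s^4+s^{\rho+\nu})=s^2E$,
by \eqref{eq:delta}. By \eqref{eq:trig},
\[
x^2+\eps^2=s^2(\lambda^2+2\xi u+E),\qquad \xi'-\xi=s^2(\lambda+\xi+E).
\]
Since $1+ax+p\eps=1+a\xi+p\eps+E$ and $\lambda^2-\lambda=\lambda-1+E$, we obtain
\begin{align*}
\frac{x_1-\xi'}{s^2}&=u+(\lambda^2+2\xi u+a\xi+p\eps)-(\lambda+\xi)+E\\
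&=(1+2\xi)u+\tau+(a-1)\xi+E.
\end{align*}
Now multiply by $(s/s')^2=1-2\xi+O(s^2)$, and use $\log s'=\log s+\xi+E$:
\[
\frac{x_1-\xi'}{s'^2}=u+\tau+(a-1)\xi+E=X+(j+1)\tau+(a-1)\log s'+E.
\]

In the second line of \eqref{eq:form}, we have $O(y)=E$ and $O(s^{m+2})=s^\eta E$,
again by \eqref{eq:delta}. Hence $y_1/s^\eta=(1+\eta\xi+q\eps)w+E$. Multiplying by
$(s/s')^\eta=1-\eta\xi+E$ gives
\[
\frac{y_1}{s'^\eta}=(1+q\eps)w+E=e^{(j+1)q\eps}\,Y+E.
\]
The last two displays say that $T_{n,j+1}^{-1}(x_1,y_1)=(X+E,Y+E)$.
\end{proof}

\begin{prop}\label{prop:sum}
For every $M>0$ there are $C$ and $k_0=k_0(M)$, with $Ck_0^{-\delta}\le1$, such that
the following holds for all $n\le\infty$ and $k\geq k_0$. If all the indices from $j$
to $l\geq j$ have depth at least $k$, then $g_n^{l-j}$ is defined on $T_{n,j}(B_M)$
and
\[
\big\|T_{n,l}^{-1}\circ g_n^{l-j}\circ T_{n,j}-\id\big\|\le Ck^{-\delta}
\quad\text{on }B_M.
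\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:step} on $B_{M+1}$. Each depth occurs at most twice, so the
errors for all indices of depth at least $k$ add up to at most $Ck^{-\delta}$. Choose
$k_0$ so that this is at most $1$. By induction on $l$, a point of $B_M$ then remains
in $B_{M+1}$ under the successive maps of the lemma, and its total displacement is at
most $Ck^{-\delta}$.
\end{proof}

\section{Fatou coordinates as limits of rescaled iterates}\label{sec:fatou}

In this section $n=\infty$. We first check that the charts $T_j$ and the maps
$\phi^\iota,\phi^o$ lead to the same limits.

\begin{lem}\label{lem:compare}
Let $z_j=(x_j,y_j)\to0$ as $j\to+\infty$ (resp.\ $j\to-\infty$), and let
$\phi=\phi^\iota$ (resp.\ $\phi=\phi^o$). If one of the sequences $T_j^{-1}(z_j)$ and
$\phi(z_j)-(j,0)$ is bounded, then their difference tends to $0$.
\end{lem}

\begin{proof}
Either hypothesis implies that $r_j:=-jx_j\to1$. Write $x_j=-1/j+u_j/j^2$ and
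$-1/x_j=j+u_j'$. The two sequences are then
\[
\big(u_j+(1-a)\log s_j,\ y_js_j^{-\eta}\big)\quad\text{and}\quad
\big(u_j'+(1-a)\log(r_js_j),\ y_j(r_js_j)^{-\eta}\big).
\]
So one of $u_j$ and $u_j'$ is $O(\log|j|)$. Since $u_j=r_ju_j'$, both are. Hence
$u_j'-u_j=u_ju_j'/j\to0$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:in}
The basin $\bcal$ is open, and $T_k^{-1}\circ g^k\to\Phi^\iota$ locally uniformly on
$\bcal$.
\end{prop}

\begin{proof}
Let $z\in\bcal$ and $(x_j,y_j)=g^j(z)$, so that $y_j=o(x_j)$. We first show that
$T_j^{-1}(x_j,y_j)$ is bounded. By \eqref{eq:form},
\begin{equation}\label{eq:x}
-\frac1{x_{j+1}}+\frac1{x_j}=1+(a-1)x_j+O\big(|x_j|^2+|y_j||x_j|^{\nu-2}\big).
\end{equation}
The right-hand side tends to $1$, so $x_j\sim-1/j$ and $y_j=o(1/j)$. For $t\le\rho$,
the second line of \eqref{eq:form} gives
\begin{equation}\label{eq:y}
(j+1)^t|y_{j+1}|\le\Big(1+\frac tj+\re(\eta x_j)+O\big(j^{-2}+|y_j|\big)\Big)
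\,j^t|y_j|+O(j^{-1-\delta}).
\end{equation}
Take $t=3-\nu+\delta<\rho$. The large bracket is then $1+(t-\rho+o(1))/j$, which is
eventually at most $1$. So $y_j=O(j^{-t})$, and the remainder in \eqref{eq:x} is
$O(j^{-1-\delta})$. Summing \eqref{eq:x} gives $-1/x_j=j+O(\log j)$, hence
$x_j=-1/j+O(j^{-1-\delta})$. Summing it again gives
\[
-1/x_j=j+(1-a)\log j+O(1).
\]
Now take $t=\rho$ in \eqref{eq:y}. The bracket is $1+O(j^{-1-\delta})$, so
$y_j=O(j^{-\rho})$. Thus $\phi^\iota(x_j,y_j)-(j,0)$ is bounded, and so is
$T_j^{-1}(x_j,y_j)$ by Lemma~\ref{lem:compare}.

We can therefore find $M$, an integer $k\geq k_0(M+1)$, and a neighborhood $W$ of $z$
such that $T_k^{-1}\circ g^k(W)\subset B_M$. By Proposition~\ref{prop:sum}, for all
$l\geq k$ the map $T_l^{-1}\circ g^l$ is defined on $W$, with values in $B_{M+1}$.
Since $\rho>1$, this shows that $W\subset\bcal$. Applying the proposition again from
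time $l$, we get
\[
\|T_{l'}^{-1}\circ g^{l'}-T_l^{-1}\circ g^l\|\le Cl^{-\delta}
\quad\text{on $W$, for } l'\geq l\geq k.
\]
So the sequence converges uniformly on $W$. By Lemma~\ref{lem:compare}, the first
limit in \eqref{eq:fatou} exists and has the same value.
\end{proof}

\begin{prop}\label{prop:out}
The map $\Phi^o$ is injective on $\rcal$. For every $M>0$ and every large enough $N$,
the maps $g^{k-N}\circ T_{-k}$, $k\geq N$, are defined on $B_M$ and converge uniformly
there to $(\Phi^o)^{-1}\circ A_{-N,0}$.
\end{prop}

\begin{proof}
Let $N\geq k_0(M+2)$ be so large that $T_{-j}(B_{M+3})\subset V$ for all $j\geq N$.
By Proposition~\ref{prop:sum}, the maps $\Psi_{N,k}=g^{k-N}\circ T_{-k}$ send
$B_{M+2}$ into the bounded set $T_{-N}(B_{M+3})$. By the Cauchy estimates, they have a
common Lipschitz constant on $B_{M+1}$. For $l\geq k$,
\[
\Psi_{N,l}=\Psi_{N,k}\circ\big(T_{-k}^{-1}\circ g^{l-k}\circ T_{-l}\big),
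\]
and the map in parentheses is $\id+O(k^{-\delta})$. Hence $\Psi_{N,k}$ converges
uniformly on $B_M$ to a map $\Psi_N$. Passing to the limit, we have
\[
g\circ\Psi_{N+1}=\Psi_N,\qquad \|T_{-N}^{-1}\circ\Psi_N-\id\|\le CN^{-\delta}.
\]
So for $Z\in B_M$, the points $\Psi_{N+k}(Z)$, $k\geq0$, form a backward orbit of
$\Psi_N(Z)$ in $V$ which tends to $0$. By Lemma~\ref{lem:compare},
$\Psi_N(Z)\in\rcal$ and $\Phi^o(\Psi_N(Z))=Z-(N,0)$.

It remains to prove injectivity. Let $z\in\rcal$ and $Z=\Phi^o(z)$. By
Lemma~\ref{lem:compare}, $Z_k:=T_{-k}^{-1}(g^{-k}(z))\to Z$. Take $M=\|Z\|+1$ and $N$
as above. Then $g^{-N}(z)=\Psi_{N,k}(Z_k)\to\Psi_N(Z)$. So $z=g^N(\Psi_N(Z))$ is
determined by $Z$.
\end{proof}

\section{Convergence to the Lavaurs map}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $A=A_{\sigma+\pi p,q}$, and choose $M$ with $\Phi^\iota(K)\subset B_{M-2}$. Let
$N$ be large enough for Proposition~\ref{prop:out} to apply on a ball containing
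$A(B_M)$. The map $\Lambda=(\Phi^o)^{-1}\circ A_{-N,0}\circ A$ is continuous on $B_M$;
let $\omega$ be its modulus of continuity. We must show that
$g_n^{n-N}\to\Lambda\circ\Phi^\iota$ uniformly on $K$.

Fix $0<\kappa<1$. By Propositions~\ref{prop:in} and \ref{prop:out}, we can fix
$k\geq\max(N,k_0(M))$ such that
\[
\|T_k^{-1}\circ g^k-\Phi^\iota\|_K<\kappa,\qquad Ck^{-\delta}<\kappa,\qquad
\|g^{k-N}\circ T_{-k}\circ A-\Lambda\|_{B_M}<\kappa,
\]
where $C$ is the constant of Proposition~\ref{prop:sum} for $B_M$. For $n>2k$, write
\[
g_n^{n-N}=
\underbrace{\big(g_n^{k-N}\circ T_{n,n-k}\big)}_{F_n^o}\circ
\underbrace{\big(T_{n,n-k}^{-1}\circ g_n^{n-2k}\circ T_{n,k}\big)}_{H_n}\circ
\underbrace{\big(T_{n,k}^{-1}\circ g_n^k\big)}_{F_n^\iota}.
\]
The outer factors involve a fixed number of iterates. By \eqref{eq:ends} and the
convergence $g_n\to g$, they are defined on $K$ and $B_M$ respectively for large $n$,
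and satisfy
\[
\|F_n^\iota-\Phi^\iota\|_K<\kappa,\qquad \|F_n^o-\Lambda\|_{B_M}<\kappa.
\]
By Proposition~\ref{prop:sum}, $H_n$ is defined on $B_M$ and
$\|H_n-\id\|_{B_M}<\kappa$. Thus $F_n^\iota(K)\subset B_{M-1}$ and
$H_n\circ F_n^\iota(K)\subset B_M$. So $g_n^{n-N}$ is defined on $K$, and
\[
\|g_n^{n-N}-\Lambda\circ\Phi^\iota\|_K\le\kappa+\omega(2\kappa)
\]
for all large $n$. Since $\kappa$ is arbitrary, the theorem is proved.
\end{proof}

\begin{rem}\label{rem:sharp}
For $\nu=1$, the hypothesis $\rho>2$ cannot be weakened to $\rho\geq2$. Consider
\[
g_\eps(x,y)=(x+x^2+\eps^2+\eps y,\ y+2xy).
\]
Without the term $\eps y$, this family has the form \eqref{eq:form} with
$\nu=\eta=2$ and $a=p=q=0$. So Section~\ref{sec:fatou} applies to $g_0$. In the proof
of Lemma~\ref{lem:step}, the term $\eps y=s^2\eps Y$ adds $\eps Y$ to the increment of
$u$. The lemma therefore holds for the charts
$(X,Y)\mapsto T_{n,j}(X+j\eps_nY,Y)$. The proof above then gives
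\[
g_{\eps_n}^{n-N}\longrightarrow(\Phi^o)^{-1}\circ S\circ\Phi^\iota,\qquad
S(X,Y)=(X+\pi Y+\sigma-N,\ Y),
\]
and the shear $S$ is not one of the maps $A_{\sigma',q'}$.
\end{rem}

\begin{thebibliography}{ABDPR}

\bibitem[AB]{AB} M. Astorg and F. Bianchi, \emph{Non-autonomous parabolic implosion},
arXiv:2603.27686 (2026).

\bibitem[ABDPR]{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy,
\emph{A two-dimensional polynomial mapping with a wandering Fatou component}, Ann. of
Math. (2) \textbf{184} (2016), 263--313.

\bibitem[ALR]{ALR} M. Astorg, L. L\'opez-Hernanz and J. Raissy, \emph{Parabolic
implosion in dimension 2}, arXiv:2603.28577 (2026).

\bibitem[BSU]{BSU} E. Bedford, J. Smillie and T. Ueda, \emph{Semi-parabolic
bifurcations in complex dimension two}, Comm. Math. Phys. \textbf{350} (2017), 1--29.

\bibitem[Bi]{Bi} F. Bianchi, \emph{Parabolic implosion for endomorphisms of $\C^2$},
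J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1607.08104.

\bibitem[BT]{BT} L. Boc Thaler, \emph{Spiral domains and Lavaurs-type renormalization
for parabolic germs of $\C^2$}, arXiv:2606.23247 (2026).

\bibitem[BR]{BR} X. Buff and J. Raissy, \emph{Introduction to Fatou components in
holomorphic dynamics}, arXiv:2302.02669 (2023).

\bibitem[Do]{Do} A. Douady, \emph{Does a Julia set depend continuously on the
polynomial?}, Proc. Sympos. Appl. Math. \textbf{49}, Amer. Math. Soc., 1994, 91--138.

\bibitem[Fu]{Fu} W. Fulton, \emph{Algebraic curves}, Benjamin, 1969.

\bibitem[Ha]{Ha} M. Hakim, \emph{Transformations tangent to the identity. Stable
pieces of manifolds}, preprint, Orsay, 1997.

\bibitem[La]{La} P. Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de
points p\'eriodiques paraboliques}, thesis, Universit\'e Paris-Sud, 1989.

\bibitem[Sh]{Sh} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the
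Mandelbrot set and Julia sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

\bibitem[Sz]{Sz} G. Szekeres, \emph{Regular iteration of real and complex functions},
Acta Math. \textbf{100} (1958), 203--258.

\bibitem[Vi]{Vi} L. Vivas, \emph{Non-autonomous parabolic bifurcation},
arXiv:1905.00937 (2019).

\end{thebibliography}

\end{document}
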